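\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The closed formula for the Bergman kernel]{A short proof of the closed formula for the asymptotic expansion of the Bergman kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H. Xu's formula for the coefficients of the Tian-Yau-Zelditch expansion in terms of determinants of directed graphs. The reproducing property is a linear equation on the Bargmann-Fock space. We write down a solution and verify it by one inclusion-exclusion over the sources of a graph.
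\end{abstract}
\maketitle

\section{Introduction}

Let $L$ be an ample line bundle over a projective manifold $M$ of dimension $n$, and let $h_L$ be a Hermitian metric on $L$ whose curvature is a K\"ahler form
$$\omega_g=\frac{\sqrt{-1}}{2\pi}\sum_{i,j=1}^n g_{i\bar j}\,dz_i\wedge d\bar z_j .$$
Thus $g_{i\bar j}=\partial_i\partial_{\bar j}\Phi$ whenever $e_L$ is a local holomorphic frame with $|e_L|^2=e^{-\Phi}$. The metric $h_L^m$ and the volume form $\omega_g^n/n!$ define an inner product $(\cdot,\cdot)$ on sections of $L^m$. In terms of an orthonormal basis $\{S_j\}$ of $H^0(M,L^m)$, the {\it Bergman kernel} is
$$B_m(x)=\sum_j|S_j(x)|^2_{h_L^m}.$$
Tian \cite{Tia} found its leading asymptotics, and the complete expansion is due to Zelditch \cite{Zel} and Catlin \cite{Cat}.

\begin{theorem}[Zelditch, Catlin]\label{tyz}
There are smooth functions $a_k$ on $M$ such that, as $m\to\infty$,
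$$B_m(x)\sim a_0(x)m^n+a_1(x)m^{n-1}+a_2(x)m^{n-2}+\cdots .$$
\end{theorem}

Lu \cite{Lu} showed that the $a_k$ are curvature invariants and determined them for $k\leq3$. They have also been computed from Laplace integrals \cite{Eng,Loi}, heat kernels \cite{DLM,MM}, local reproducing kernels \cite{BBS,HKSX} and path integrals \cite{DK}. Xu \cite{Xu1} discovered a formula for all of them, which is stated in the language of graphs.

Our {\it digraphs} $G=(V,E)$ are finite and may have loops and multiple edges. The entry $A_{\mu\nu}$ of the adjacency matrix $A$ counts the edges from $\mu$ to $\nu$. The group $\Aut(G)$ consists of the permutations of vertices and edges that preserve heads and tails. We say that $G$ is {\it strongly connected} if every vertex can be reached from every other by a directed path; this includes all graphs with one vertex. We say that $G$ is {\it stable} if all indegrees and outdegrees are at least $2$. Its {\it weight} is $|E|-|V|$, and $\mathcal G(k)$ is the set of isomorphism classes of stable graphs of weight $k$. A stable graph encodes a complete contraction of derivatives of $g$, which is also denoted by $G$ (Definition \ref{weyl}).

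\begin{theorem}[Xu]\label{main}
There are unique numbers $z(G)$, independent of $n$, $(M,L,h_L)$ and $x$, such that in normal coordinates at $x$
\begin{equation}\label{eqmain}
a_k(x)=\sum_{G\in\mathcal G(k)}z(G)\cdot G,\qquad k\geq0.
\end{equation}
They are determined by the following rules.
\begin{enumerate}
\item[i)] If $G_1,\dots,G_c$ are the connected components of $G$, then
$$z(G)=\prod_{j=1}^c z(G_j)\big/|Sym(G_1,\dots,G_c)|,$$
where $Sym(G_1,\dots,G_c)$ is the group of permutations $\tau$ with $G_{\tau(j)}\cong G_j$ for all $j$.
\item[ii)] For a connected graph that is not strongly connected, $z(G)=0$.
\item[iii)] For a strongly connected graph, $z(G)=-\det(A-I)/|\Aut(G)|$.
\end{enumerate}
\end{theorem}

The proof in \cite{Xu1} was shortened by Xu in \cite[\S3]{Xu2}, which is the simplest earlier argument that we know. Both start from Engli\v s' expansion of Laplace integrals \cite{Eng} and from Loi's recursion \cite{Loi}, which is quadratic in the almost analytic extensions of the $a_k$. Both derive i) from product manifolds, iii) from the coefficient theorem of spectral graph theory, and ii) by induction on the weight, keeping track of the automorphism groups of subgraphs.

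The present proof needs none of these steps. In Section \ref{local} we reduce the problem to a {\it linear} equation $\Pi(Fu)=1$, where $\Pi$ is the Bargmann-Fock projection. In Section \ref{proof} we exhibit a solution, and the verification comes down to $(1-1)^s=0$. The three parts of the theorem are then read off together, and automorphisms enter only at that last step. The one external result used is H\"ormander's estimate; Theorem \ref{tyz} serves only to name the $a_k$.

Several ingredients have earlier sources. The reduction in Section \ref{local} is a one-point version of the method of Hezari, Kelleher, Seto and Hang Xu \cite{HKSX}, which builds on \cite{Tia,BBS}; we include a full proof. Lemma \ref{det} is an operator form of Xu's graph formula for Laplace integrals in \cite[\S3]{Xu2}, where the cancellation at a sink and the factorization of a block triangular determinant also appear. Karabegov \cite{Kar} proved Gammelgaard's graph formula for star products by inverting an operator on a formal Fock space. Inclusion-exclusion over sources goes back to Robinson's enumeration of digraphs \cite{Rob} (see also \cite{PD}). Our contribution is the direct solution of the linear equation in Proposition \ref{solve}.

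\section{The local Bergman kernel}\label{local}

Fix $x\in M$ and holomorphic coordinates $z$ centered at $x$ with $g_{i\bar j}(x)=\delta_{ij}$. After multiplying $e_L$ by the exponential of a holomorphic quadratic polynomial, we have $\Phi=|z|^2+O(|z|^3)$. Put $t=m^{-1/2}$ and $z=tw$, and let $\partial_i,\partial_{\bar i}$ now refer to $w$. Define
$$\psi_t(w)=t^{-2}\Phi(tw)-|w|^2,\qquad F_t=e^{-\psi_t}\det(\delta_{ij}+\partial_i\partial_{\bar j}\psi_t).$$
If $d\gamma=\pi^{-n}e^{-|w|^2}d\lambda(w)$ is the Gaussian probability measure, then
\begin{equation}\label{eqmeasure}
m^ne^{-m\Phi}\,\omega_g^n/n!=F_t\,d\gamma .
\end{equation}
The Taylor series in $t$ of $\psi_t$ and $F_t$ will be written $\psi$ and $F$. They belong to the ring $\mathcal R=\mathbb C[w,\bar w][[t]]$, and $\psi\in t\mathcal R$.

Let $\Delta=\sum_i\partial_i\partial_{\bar i}$. For a polynomial $Q(w,\bar w)$, set
$$\Pi Q=(e^{\Delta}Q)\big|_{\bar w=0},$$
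and extend $\Pi$ to $\mathcal R$ coefficientwise. Since $\Pi(w^\alpha\bar w^\beta)=\partial^\beta w^\alpha$ and $\int w^\alpha\bar w^\beta d\gamma=\alpha!\,\delta_{\alpha\beta}$, we have
\begin{equation}\label{eqproj}
\int f\,\overline{Q}\,d\gamma=\int f\,\overline{\Pi Q}\,d\gamma\qquad\text{for all }f\in\mathbb C[w].
\end{equation}

We shall use H\"ormander's estimate in the following standard form (see \cite{Hor} and \cite[\S1.5]{MM}). If $P_m$ is the orthogonal projection onto $H^0(M,L^m)$, there is a constant $C$ such that, for all large $m$ and all smooth sections $\sigma$ of $L^m$,
\begin{equation}\label{eqhor}
\|\sigma-P_m\sigma\|_{L^2}\leq C\|\bar\partial\sigma\|_{L^2}.
\end{equation}

\begin{proposition}\label{reduce}
If $u\in\mathbb C[w][[t]]$ satisfies $\Pi(Fu)=1$, then $u|_{w=0}$ is the asymptotic expansion of $m^{-n}B_m(x)$.
\end{proposition}

\begin{proof}
We use the inner product $\langle\cdot,\cdot\rangle=m^n(\cdot,\cdot)$ and its norm, and write sections near $x$ as $s=f(w)e_L^m$. Let $\kappa\in H^0(M,L^m)$ be the section such that $\langle s,\kappa\rangle=f(0)$ for all holomorphic $s$. Expanding $\kappa$ in the basis $S_j$ shows that $\kappa(x)=m^{-n}B_m(x)\,e_L^m(x)$.

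Fix $N\geq1$. Let $u_N$ and $Q$ be the truncations of $u$ and $Fu$ after the term in $t^N$. Then $\Pi Q=1$, and $Q$ has bounded coefficients and degree at most some $d$ independent of $m$. On the ball $\Omega=\{|w|\leq\log m\}$, Taylor's formula approximates $F_t$ to order $t^N$ with an error bounded by $t^{N+1}$ times a power of $\log m$. So for large $m$,
\begin{equation}\label{eqtaylor}
\tfrac12\leq F_t\leq2\quad\text{and}\quad F_tu_N=Q+O(t^N)\qquad\text{on }\Omega.
\end{equation}
By \eqref{eqmeasure} it follows that $\int_\Omega|f|^2d\gamma\leq2\|s\|^2$. If $f$ is holomorphic on $|w|<1$, Cauchy's estimates then show that
\begin{equation}\label{eqcauchy}
\text{each Taylor coefficient of $f$ at $0$ is }O(\|s\|).
\end{equation}

Choose a smooth radial cutoff $0\leq\chi\leq1$ with support in $\Omega$ and uniformly bounded gradient, equal to $1$ for $|w|\leq\frac12\log m$. The Gaussian integral of a fixed power of $|w|$ over $|w|\geq\frac12\log m$ is smaller than every power of $t$. Hence the section $\sigma=\chi u_Ne_L^m$ satisfies $\|\bar\partial\sigma\|=O(t^N)$.

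Let $s=fe_L^m$ be a global holomorphic section, and let $\tilde f$ be the Taylor polynomial of $f$ of degree $d$. Modulo $O(t^N)\|s\|$ we have
$$\langle s,\sigma\rangle\equiv\int\chi f\,\overline Q\,d\gamma=\int\chi\tilde f\,\overline Q\,d\gamma\equiv\int\tilde f\,\overline Q\,d\gamma=f(0).$$
The four steps use, in order: \eqref{eqtaylor} and Cauchy-Schwarz; the invariance of $\chi\,d\gamma$ under $w\mapsto e^{\sqrt{-1}\theta}w$; \eqref{eqcauchy} and the Gaussian tail bound; and \eqref{eqproj} with $\Pi Q=1$.

Thus $\langle s,P_m\sigma-\kappa\rangle=O(t^N)\|s\|$ for all holomorphic $s$, which means that $\|P_m\sigma-\kappa\|=O(t^N)$. By \eqref{eqhor}, $\|\sigma-\kappa\|=O(t^N)$ as well. Since $\sigma-\kappa$ is holomorphic on $|w|<1$, we may apply \eqref{eqcauchy} to it and obtain $u_N(0)-m^{-n}B_m(x)=O(t^N)$.
\end{proof}

\section{Weyl invariants and graphs}\label{graph}

\begin{definition}\label{weyl}
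A digraph $G$ is {\it semistable} if each vertex has positive indegree, positive outdegree and total degree at least $3$. Given such a graph, attach an index from $\{1,\dots,n\}$ to each edge. At each vertex, differentiate $\Phi$ at $x$ by $\partial/\partial z_i$ for every outgoing edge with index $i$, and by $\partial/\partial\bar z_j$ for every incoming edge with index $j$. Multiply over the vertices and sum over the indices. The result is the {\it Weyl invariant} $G$. The empty graph has value $1$.
\end{definition}

Every factor is a partial derivative of some $g_{i\bar j}$. For instance, a vertex with two loops gives $\sum_{i,j}g_{i\bar ij\bar j}$. If $G$ has weight $k$, then
\begin{equation}\label{eqweight}
\sum_{\mu\in V}(\deg\mu-2)=2k,
\end{equation}
so the set $\mathcal G^{ss}(k)$ of isomorphism classes of semistable graphs of weight $k$ is finite. In {\it normal coordinates}, the purely holomorphic and purely antiholomorphic derivatives of $g_{i\bar j}$ vanish at $x$ up to a prescribed order, here $2k$. Every graph in $\mathcal G^{ss}(k)\setminus\mathcal G(k)$ then has value $0$.

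The next lemma is a standard fact of invariant theory (cf. \cite{Mar}). It is needed only for the uniqueness in Theorem \ref{main}.

\begin{lemma}\label{indep}
If $\sum_{H\in\mathcal G(k)}b_H\cdot H=0$ in normal coordinates on every $(M,L,h_L)$, then all the constants $b_H$ vanish.
\end{lemma}

\begin{proof}
Any real polynomial $\Phi=|z|^2+\sum_{|\alpha|,|\beta|\geq2}c_{\alpha\beta}z^\alpha\bar z^\beta$ occurs as a local potential on $\mathbb{CP}^n$. Indeed, $\Phi-\log(1+|z|^2)=O(|z|^4)$, so cutting it off near $0$ gives a $C^2$-small perturbation of the Fubini-Study potential. The relation is polynomial in the $c_{\alpha\beta}$, so it persists when $\Phi$ is not real. Given $G\in\mathcal G(k)$ with $k\geq1$, number its edges $1,\dots,n$ and take
$$\Phi=|z|^2+\sum_{\mu\in V}c_\mu\prod_{i\text{ leaves }\mu}z_i\prod_{j\text{ enters }\mu}\bar z_j .$$
The coefficient of $\prod_\mu c_\mu$ in the invariant $H$ counts the isomorphisms $H\to G$. Hence $b_G|\Aut(G)|=0$. The case $k=0$ is trivial.
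\end{proof}

We now represent edges by differential operators. Take $p$ copies $w^{(1)},\dots,w^{(p)}$ of the variable $w$, and let $D$ be the $p\times p$ matrix of commuting operators
$$D_{\mu\nu}=\sum_{i=1}^n\frac{\partial^2}{\partial w_i^{(\mu)}\partial\bar w_i^{(\nu)}} .$$
For a formal power series $P$ in the $D_{\mu\nu}$, put
$$[P]_p=P\big(\psi(w^{(1)})\cdots\psi(w^{(p)})\big)\Big|_{w^{(1)}=\dots=w^{(p)}=w}\in t^p\mathcal R .$$
The coefficients of $\psi$ are polynomials, so all the sums below are finite at each order in $t$.

Let $\mathcal M_p$ be the set of $p\times p$ matrices of nonnegative integers, regarded as digraphs on $\{1,\dots,p\}$. For $A\in\mathcal M_p$ write $A!=\prod A_{\mu\nu}!$ and $D^A=\prod D_{\mu\nu}^{A_{\mu\nu}}$, and define
$$W(A)=\frac{\det(A-I)}{A!}\,[D^A]_p\Big|_{\bar w=0}\in\mathbb C[w][[t]].$$
This is unchanged when the vertices are relabeled. The empty graph has $W=1$.

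\begin{lemma}\label{det}
We have
\begin{gather}
F=\sum_{p\geq0}\frac1{p!}\,[\det(D-I)]_p,\label{eqF}\\
\det(D-I)\,\exp\Big(\sum_{\mu,\nu=1}^pD_{\mu\nu}\Big)=\sum_{A\in\mathcal M_p}\det(A-I)\,\frac{D^A}{A!}.\label{eqA}
\end{gather}
\end{lemma}

\begin{proof}
Expansion in principal minors gives
$$\det(\delta_{ij}+\partial_i\partial_{\bar j}\psi)=\sum_{\ell\geq0}\frac1{\ell!}\sum_{i_1,\dots,i_\ell}\ \sum_{\tau\in S_\ell}\sgn(\tau)\prod_{\nu=1}^\ell\partial_{i_\nu}\partial_{\bar i_{\tau(\nu)}}\psi=\sum_{\ell\geq0}\frac{[\det D]_\ell}{\ell!}.$$
The same expansion of $\det(D-I)$ gives $[\det(D-I)]_p=\sum_\ell\binom p\ell(-\psi)^{p-\ell}[\det D]_\ell$. Dividing by $p!$ and summing proves \eqref{eqF}.

A determinant has degree at most one in each entry. So \eqref{eqA} follows by applying the identity $(b+cy)e^y=\sum_{a\geq0}(b+ca)\,y^a/a!$ to each variable $y=D_{\mu\nu}$ in turn.
\end{proof}

Set $\varepsilon(G)=(-1)^c$ if $G$ is a disjoint union of $c\geq0$ strongly connected digraphs, and $\varepsilon(G)=0$ otherwise. Call a set $S$ of vertices {\it initial} if no edge enters it from outside, and let $G_S$ be the subgraph induced on $S$. A {\it source} is a strongly connected component that is initial. Every nonempty digraph has a source, since no directed cycle passes through two different strongly connected components.

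\begin{lemma}\label{source}
For every nonempty digraph $G$, we have $\sum_{S\text{ initial}}\varepsilon(G_S)=0$.
\end{lemma}

\begin{proof}
A directed path ending in an initial set $S$ lies entirely in $S$. So $S$ is a union of strongly connected components of $G$, and these are also the strongly connected components of $G_S$. We have $\varepsilon(G_S)\neq0$ exactly when no edge joins two of them, that is, when all of them are sources of $G$. Conversely, any union of sources is initial. If $G$ has $s\geq1$ sources, the sum is therefore $\sum_j\binom sj(-1)^j=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

\begin{proposition}\label{solve}
The equation $\Pi(Fu)=1$ is solved by
$$u=\sum_{q\geq0}\frac1{q!}\sum_{B\in\mathcal M_q}\varepsilon(B)\,W(B).$$
\end{proposition}

\begin{proof}
Multiply the $q$-th term of $u$ by the $p$-th term of \eqref{eqF}. Number the copies of $\psi$ coming from $u$ by $S=\{1,\dots,q\}$, and those coming from $F$ by $T=\{q+1,\dots,q+p\}$. When $\Delta$ is applied to the product, $\partial_i$ acts on all the copies. But $\partial_{\bar i}$ acts only on those in $T$, because $u$ does not depend on $\bar w$. By the Leibniz rule, $e^\Delta$ therefore acts as
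$$\exp\Big(\sum_{\mu\in S,\,\nu\in T}D_{\mu\nu}\Big)\exp\Big(\sum_{\mu,\nu\in T}D_{\mu\nu}\Big).$$
Expand the first exponential as a sum over $q\times p$ matrices $X$ of nonnegative integers. Combine the second with the determinant from $F$ by \eqref{eqA}, which gives a sum over $C\in\mathcal M_p$. The result is
$$\Pi(Fu)=\sum_{p,q\geq0}\frac1{p!\,q!}\sum_{A=\left(\begin{smallmatrix}B&X\\0&C\end{smallmatrix}\right)}\varepsilon(B)\det(B-I)\det(C-I)\,\frac{[D^A]_{p+q}}{A!}\bigg|_{\bar w=0}.$$
Here $A$ runs over the digraphs in $\mathcal M_{p+q}$ for which $S$ is initial. Since $A$ is block triangular, the summand equals $\varepsilon(A_S)W(A)$. By relabeling, each of the $\binom{p+q}q$ sets of $q$ vertices would give the same inner sum in place of $S$. Consequently
$$\Pi(Fu)=\sum_{r\geq0}\frac1{r!}\sum_{A\in\mathcal M_r}W(A)\sum_{S\text{ initial in }A}\varepsilon(A_S).$$
By Lemma \ref{source}, only the term $r=0$ survives, and it equals $1$.
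\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{reduce} and \ref{solve}, $\sum_ka_k(x)t^{2k}=u|_{w=0}$. A derivative of $\psi$ of order $\ell$ at $w=0$ vanishes if $\ell\leq2$. Otherwise it is $t^{\ell-2}$ times the corresponding $z$-derivative of $\Phi$ at $x$. Hence a graph $G$ contributes to $u|_{w=0}$ only if all its vertices have degree at least $3$ and $\varepsilon(G)\neq0$. These two conditions force $G$ to be semistable. If $G$ has $q$ vertices, weight $k$ and adjacency matrix $A$, then \eqref{eqweight} gives $[D^A]_q|_{w=\bar w=0}=t^{2k}\cdot G$.

Let $h$ be the number of vertex permutations that fix $A$. Then $q!/h$ matrices in $\mathcal M_q$ represent $G$, and $|\Aut(G)|=h\cdot A!$. Collecting isomorphic graphs, we get
\begin{equation}\label{eqclosed}
a_k(x)=\sum_{G\in\mathcal G^{ss}(k)}\frac{\varepsilon(G)\det(A-I)}{|\Aut(G)|}\cdot G .
\end{equation}
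In normal coordinates only the stable graphs remain. This proves \eqref{eqmain} with
$$z(G)=\frac{\varepsilon(G)\det(A-I)}{|\Aut(G)|},$$
and Lemma \ref{indep} gives uniqueness. Parts ii) and iii) are the cases $\varepsilon(G)=0$ and $\varepsilon(G)=-1$ for a connected graph. Part i) holds because $\varepsilon(G)$ and $\det(A-I)$ are multiplicative over connected components, while $|\Aut(G)|=|Sym(G_1,\dots,G_c)|\prod_j|\Aut(G_j)|$.
\end{proof}

Formula \eqref{eqclosed} was derived without normal coordinates. So the same argument proves the extension of Theorem \ref{main} to semistable graphs in \cite[\S6]{Xu1}.

\begin{example}
A vertex with two loops is the only graph in $\mathcal G(1)$, and it has $z=-\frac12$. The graphs in $\mathcal G(2)$ have adjacency matrices
$$\begin{pmatrix}3\end{pmatrix},\qquad\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\begin{pmatrix}0&2\\2&0\end{pmatrix},\qquad\begin{pmatrix}2&0\\0&2\end{pmatrix},$$
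with $z=-\frac13,\ \frac12,\ \frac38,\ \frac18$ respectively. On $\mathbb{CP}^1$ with $\Phi=\log(1+|z|^2)$ we have $g_{1\bar11\bar1}(0)=-2$ and $g_{1\bar11\bar11\bar1}(0)=12$. Thus $a_1=1$ and $a_2=-4+4\big(\frac12+\frac38+\frac18\big)=0$, as required by $B_m=m+1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BBS} R. Berman, B. Berndtsson and J. Sj\"ostrand, {\it A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. {\bf 46} (2008), 197--217.

\bibitem{Cat} D. Catlin, {\it The Bergman kernel and a theorem of Tian}, in: Analysis and geometry in several complex variables (Katata, 1997), Birkh\"auser, 1999, 1--23.

\bibitem{DLM} X. Dai, K. Liu and X. Ma, {\it On the asymptotic expansion of Bergman kernel}, J. Differential Geom. {\bf 72} (2006), 1--41.

\bibitem{DK} M. Douglas and S. Klevtsov, {\it Bergman kernel from path integral}, Comm. Math. Phys. {\bf 293} (2010), 205--230.

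\bibitem{Eng} M. Engli\v s, {\it The asymptotics of a Laplace integral on a K\"ahler manifold}, J. Reine Angew. Math. {\bf 528} (2000), 1--39.

\bibitem{HKSX} H. Hezari, C. Kelleher, S. Seto and Hang Xu, {\it Asymptotic expansion of the Bergman kernel via perturbation of the Bargmann-Fock model}, J. Geom. Anal. {\bf 26} (2016); arXiv:1411.7438.

\bibitem{Hor} L. H\"ormander, {\it $L^2$ estimates and existence theorems for the $\bar\partial$ operator}, Acta Math. {\bf 113} (1965), 89--152.

\bibitem{Kar} A. Karabegov, {\it On Gammelgaard's formula for a star product with separation of variables}, Comm. Math. Phys. {\bf 322} (2013); arXiv:1205.5236.

\bibitem{Loi} A. Loi, {\it The Tian-Yau-Zelditch asymptotic expansion for real analytic K\"ahler metrics}, Int. J. Geom. Methods Mod. Phys. {\bf 1} (2004), 253--263.

\bibitem{Lu} Z. Lu, {\it On the lower order terms of the asymptotic expansion of Tian-Yau-Zelditch}, Amer. J. Math. {\bf 122} (2000), 235--273.

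\bibitem{MM} X. Ma and G. Marinescu, {\it Holomorphic Morse inequalities and Bergman kernels}, Progress in Mathematics {\bf 254}, Birkh\"auser, 2007.

\bibitem{Mar} M. Markl, {\it $GL_n$-invariant tensors and graphs}, Arch. Math. (Brno) {\bf 44} (2008), 449--463.

\bibitem{PD} \'E. de Panafieu and S. Dovgal, {\it Symbolic method and directed graph enumeration}, arXiv:1903.09454.

\bibitem{Rob} R. W. Robinson, {\it Counting labeled acyclic digraphs}, in: New directions in the theory of graphs, Academic Press, 1973, 239--273.

\bibitem{Tia} G. Tian, {\it On a set of polarized K\"ahler metrics on algebraic manifolds}, J. Differential Geom. {\bf 32} (1990), 99--130.

\bibitem{Xu1} Hao Xu, {\it A closed formula for the asymptotic expansion of the Bergman kernel}, Comm. Math. Phys. {\bf 314} (2012); arXiv:1103.3060.

\bibitem{Xu2} Hao Xu, {\it An explicit formula for the Berezin star product}, Lett. Math. Phys. {\bf 101} (2012); arXiv:1103.4175.

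\bibitem{Zel} S. Zelditch, {\it Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6, 317--331.

\end{thebibliography}

\end{document}
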